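\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Uniqueness and classification of stationary\\ competitive Hele-Shaw droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
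Viklund and Witt Nystr\"om proved that the competitive Hele-Shaw problem on a Riemann surface of finite type has a stationary solution in every homotopy class of disc-shaped droplets, with some cases in the plane and the sphere left aside. They left uniqueness open. We determine all stationary solutions whose interfaces do not backtrack, in every homotopy class, on every surface of finite type, and for droplets of arbitrary topology. There is exactly one, with two explicit exceptions: in the first there is none, and in the second the solutions are cut out by an interval of level sets of a logarithmic potential. Every such solution is a global maximizer of the reduced Green's energy, and we prove a stability inequality with the optimal constant. We also show that for given sources only finitely many quadratic differentials arise from stationary solutions, in all homotopy classes together.
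\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and definitions}

In the competitive Hele-Shaw flow of Viklund and Witt Nystr\"om \cite{VN}, finitely many droplets on a Riemann surface are fed by point sources and press against one another. The pressure in a droplet is a weighted sum of Green's functions. An interface is driven by the pressure gradients on its two sides, and keeps its homotopy class.

The main theorem of that paper \cite[Theorem 1.7]{VN} produces a stationary solution in every homotopy class. It assumes that the droplets are discs, possibly pinched, and that there are at least two of them if the surface is $\CC$ and at least three if it is $\hat\CC$. Uniqueness is left open when a droplet has several sources, and so is the case of other droplet topologies. We settle both questions and remove the restrictions on the number of droplets.

\subsubsection*{Droplets of arbitrary topology}

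Let $\Sigma=S\setminus Q$, where $S$ is a closed Riemann surface and $Q$ is a finite set of punctures. Let $\mathring\Sigma$ be the compact surface obtained by replacing each puncture by its circle of directions. Fix \emph{source divisors}
\[
d^i=\sum_{z\in P^i}a_z\, z,\qquad a_z>0,\quad i=1,\dots,n,
\]
with disjoint non-empty finite supports $P^i\subset\Sigma$. We write $|d^i|=\sum_{z\in P^i}a_z$ and
\[
d=\sum_i d^i,\qquad P=\bigcup_iP^i,\qquad X=\Sigma\setminus P,\qquad \mathring X=\mathring\Sigma\setminus P.
\]
The points of $P\cup Q$ are called \emph{marked}. All isotopies are isotopies of $S$ that fix the marked points.

\begin{df}[Patterns and classes]
A \emph{pattern} $K=(K^i)_{i=1}^n$ consists of disjoint compact connected subsurfaces $K^i\subset\Sigma$ with smooth non-empty boundary, such that $P^i\subset\inte K^i$ and no boundary curve is contractible in $X$. We call the $K^i$ \emph{pieces}, and also write $K$ for their union. Two patterns are equivalent if for each $i$ their $i$th pieces are isotopic. A \emph{class} $\HH$ is an equivalence class of patterns.
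\end{df}

\begin{df}[Admissible configuration]
An \emph{admissible configuration} $\DD=(D^i,\gamma^i)_{i=1}^n$ in $\HH$ is obtained from a sequence of patterns $K_k\in\HH$ as follows. The \emph{interface} $\gamma^i$ is a finite family of piecewise regular closed curves in $\mathring X$, to which the oriented boundary curves of $K^i_k$, suitably parametrized, converge uniformly. The \emph{droplet} $D^i$ is the set of points of $\Sigma\setminus\gamma^i$ that lie in $K^i_k$ for all large $k$.
\end{df}

We identify interfaces that differ only by parametrization. When all pieces are discs, these are the configurations and homotopy classes of \cite{VN}. Here we take ``non-crossing'' to mean that arbitrarily small deformations make the curves simple and disjoint. The only case of \cite{VN} not covered is a single disc in $\hat\CC$, whose boundary is contractible in $X$. It is treated in Section~\ref{sec:discs}.

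The \emph{pressure} of $\DD$ is
\[
U=\sum_i\sum_{z\in P^i}a_zG_{D^i}(\cdot,z),
\]
where each Green's function is extended by zero outside the component that contains its pole. Fix a coordinate $\zeta$ centred at each source $z$, and write $U=a_z\log|\zeta|^{-1}+U[z]+o(1)$ there. The \emph{reduced Green's energy} of \cite{VN} is
\[
I(\DD)=\sum_{z\in P}a_zU[z].
\]
We put $I(\DD)=+\infty$ if one of the Green's functions does not exist.

\subsubsection*{Stationary solutions}

\begin{df}[Stationary and taut solutions]\label{df:stat}
An admissible configuration is a \emph{stationary solution} if its energy is finite and $\vp=(\partial U)^2$ agrees almost everywhere with a holomorphic quadratic differential on $X$. It is \emph{taut} if, in addition, all its interface curves are locally injective, that is, they never backtrack.
\end{df}

In \cite{VN} stationarity means that the pressure gradients cancel at regular interface points and that no slit has a free tip in $\Sigma$. For discs the two definitions agree. Indeed, \cite[Proposition 1.6]{VN} and its proof show that the droplets of such a configuration fill $\Sigma$ up to a null set and that $\vp$ extends holomorphically to $X$. The converse follows from Lemma~\ref{lem:graph} below.

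Tautness also rules out a slit whose tip rests on another part of the interface. A uniqueness theorem has to exclude these, as the example in Section~\ref{sec:nontaut} shows. A slit ending at a puncture is allowed, since the interface then runs around the boundary circle. Solutions that are not taut are described in Theorem~\ref{thm:finite}.

\subsection{Classification of stationary solutions}

\subsubsection*{Discs}
We first state the result in the setting of \cite{VN}.

\begin{thm}[Existence and uniqueness for discs]\label{thm:discs}
Let $\Sigma$ be a Riemann surface of finite type and let $(D^i_0,\gamma^i_0)_{i=1}^n$ be an admissible configuration of discs. Its homotopy class contains exactly one taut stationary solution, except in the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is none if $n=1$ and $\Sigma$ is $\CC$ or $\hat\CC$. There is also none if $\Sigma=\hat\CC$, $n=2$, and one divisor is a single point whose weight is strictly less than the total weight of the other.
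\item There is a one-parameter family if $\Sigma=\hat\CC$, $n=2$, $|d^1|=|d^2|$, and some level set of
\[
R(x)=\sum_{z\in P^2\setminus\{\infty\}}a_z\log|x-z|-\sum_{z\in P^1\setminus\{\infty\}}a_z\log|x-z|
\]
is a Jordan curve which, suitably oriented, is homotopic to $\gamma_0^1$ in $X$. The interfaces in this family are level sets of $R$.
\end{enumerate}
In particular, existence and uniqueness both hold under the hypotheses of \cite[Theorem 1.7]{VN}.
\end{thm}

\subsubsection*{General droplets}
Both exceptions have counterparts for arbitrary topology.

Call a piece $K^i$ \emph{dominant} if every component of $S\setminus K^i$ is a disc with exactly one marked point. A class is \emph{overloaded} if it has a dominant piece $K^i$ with
\[
|d^i|>\sum_{j\ne i}|d^j|.
\]

A \emph{potential} is a harmonic function $R$ on $S\setminus P$ with $R=\pm a_z\log|\zeta|^{-1}+O(1)$ at each $z\in P$, where the sign may depend on $z$. A number $t$ is \emph{regular} if it is neither a critical value of $R$ nor the value of $R$ at a puncture. All but finitely many numbers are regular. For regular $t$, let $K(R,t)$ be what remains of $\Sigma$ after removing $\{|R-t|<\eps\}$, with $\eps$ small, and small discs about the punctures. A class $\HH$ is \emph{equipotential} if the components of some $K(R,t)$, suitably numbered, form a pattern in $\HH$.

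Our main result is the following classification.

\begin{thm}[Classification]\label{thm:main}
Let $\HH$ be a class on a Riemann surface of finite type.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\HH$ is overloaded, then $I$ is unbounded above on $\HH$, and $\HH$ contains no taut stationary solution.
\item Otherwise $\HH$ contains a taut stationary solution. Every such solution maximizes $I$ among the admissible configurations in $\HH$, and every maximizer has the same droplets as a taut stationary solution.
\item If $\HH$ is neither overloaded nor equipotential, the taut stationary solution is unique.
\item Suppose that $K(R,t)\in\HH$, and let $J$ be the maximal open interval of regular numbers containing $t$. For each $s$ in the closure $\overline J\subset\mathbb R$ there is exactly one taut stationary solution in $\HH$ with pressure $|R-s|$, and there are no others.
\end{enumerate}
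\end{thm}

Thus the quadratic differential of a taut solution is always determined by its class. The main step in the proof is to show that the local conditions of Definition~\ref{df:stat} force global maximality, in a quantitative form.

\begin{prop}[Energy gap]\label{prop:gap}
Let $\DD$ be a taut stationary solution with pressure $U$. Every admissible configuration $\DD'$ in the same class has finite energy, and its pressure $V$ satisfies
\[
I(\DD)-I(\DD')\ge\frac1{2\pi}\int_\Sigma\min\big(|\nabla U-\nabla V|^2,\ |\nabla U+\nabla V|^2\big)\,dA.
\]
The constant $1/2\pi$ is optimal.
\end{prop}

The proof, in Section~\ref{sec:gap}, compares $V$ with a function $W=\pm U$. The sign is read off on the universal cover of $X$, and tautness makes $W$ superharmonic. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:exist} and~\ref{sec:unique}.

\begin{rem}
For discs with one source each, existence and uniqueness are due to Jenkins \cite{J} and Strebel \cite[Theorem 23.5]{St}; see \cite{EK} for further extremal decomposition theorems. The case of one droplet with one source is a minimal capacity problem, as studied by Stahl \cite{Sta} and, in higher genus, by Bertola \cite{B}. A weighted planar version is treated in \cite{BSY}. Gupta and Wolf \cite{GW} show that a differential with double poles is determined by its residues and its measured foliation. In our problem the foliation is unknown, since the class prescribes neither the ring domains nor their heights.
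\end{rem}

\begin{rem}
The function $W$ is modelled on the functions $u_i-\sum_{j\ne i}u_j$ used by Conti, Terracini and Verzini \cite{CTV} for segregated densities. Passing to the universal cover is in the spirit of the approach to quadratic differentials through harmonic maps to graphs and trees \cite{W,GW}. Bounding sums of reduced energies by the Dirichlet principle goes back to Nehari \cite{N}. Our existence proof follows the scheme of \cite{VN}: compactness, variation of the domain, Weyl's lemma, and collapsing curves onto a graph.
\end{rem}

\subsubsection*{All stationary solutions}
There are usually infinitely many classes, but they produce only finitely many differentials.

\begin{thm}[Finiteness]\label{thm:finite}
Fix $\Sigma$ and $d$, and let the splitting $d=d^1+\dots+d^n$ and the class vary. Every stationary solution, taut or not, has the same pressure as a taut solution, obtained by regarding each droplet component as a droplet of its own. Only finitely many quadratic differentials occur. Apart from functions $|R-s|$ with $R$ a potential, only finitely many pressures occur.
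\end{thm}

\subsection{Further remarks}

\paragraph{The flow.} Conjecture 1 of \cite{VN} predicts that the flow exists for all time and converges to a stationary solution. We do not prove this. Theorem~\ref{thm:discs} shows that, in the cases where convergence is predicted, there is only one possible taut limit. It depends on the initial droplets only through their homotopy class.

\paragraph{The Gaussian free field.} The reduced Green's energy has recently appeared in work of Liu, Lupu and Wu \cite{LLW}, in the law of the level lines of a free field with logarithmic singularities.

\section{Preliminaries}

\subsection{Basic definitions}\label{sec:basic}

We fix a smooth conformal metric on $S$. Constants $C$ never depend on the pattern chosen within a class. We use three standard facts about non-contractible simple closed curves in $X$; see \cite{E} and \cite[Chapters 1 and 2]{FM}.
\begin{enumerate}[label=(C\arabic*)]
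\item Such a curve is not a proper power in $\pi_1(X)$.
\item Two disjoint homotopic such curves bound an annulus in $X$.
\item If two systems of disjoint such curves can be matched into homotopic pairs, then an isotopy carries the union of one system onto the union of the other.
\end{enumerate}

\subsubsection*{Competitors}
A \emph{competitor} for $\HH$ is an open set $\Omega$ with $P\subset\Omega\subset\Sigma$, such that each component meets $P$ and each compact subset lies in the interior of some pattern in $\HH$.

Let $\DD$ be admissible. A compact connected subset of $\Sigma\setminus\gamma^i$ misses $\partial K_k^i$ for large $k$. Hence $D^i$ is a union of components of $\Sigma\setminus\gamma^i$, and each compact subset of $D^i$ lies in $\inte K^i_k$ for large $k$. It follows that the droplets are disjoint from each other and from all the interfaces. The components of $D=\bigcup_iD^i$ that meet $P$ form a competitor.

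Every point of $\partial D^i\cap\Sigma$ lies on a non-constant curve of $\gamma^i$, and is therefore regular for the Dirichlet problem. So the pressure is continuous on $X$ when it is finite.

\subsubsection*{Labels}
Let $Y$ be the universal cover of $\mathring X$. A \emph{lifted source} is a component of the preimage of a small punctured disc about a source. We regard it as a germ, so the size of the disc does not matter.

Let $K\in\HH$. Each component of the preimage of $K\setminus P$ contains lifted sources, and we call the set of these its \emph{label}. The component with label $\lambda$ is denoted $\tilde K_\lambda$. The labels partition the set of lifted sources, and deck transformations permute the labels. An isotopy lifts to an isotopy of the interior of $Y$ that preserves each lifted source. Therefore the partition into labels depends only on $\HH$.

The boundary curves of $K$ are non-contractible and $\pi_1(X)$ is free. So the boundary of $\tilde K_\lambda$ consists of properly embedded lines, each of which separates $Y$. We call them \emph{boundary lines}.

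Now let $\Omega$ be a competitor. Each component of the preimage of $\Omega\setminus P$ contains a lifted source. Any two lifted sources in this component belong to the same label. Indeed, the projection of a path joining them, together with small discs about the sources, lies in a pattern in $\HH$. In this way every lifted component of a competitor acquires a label. Different components may have the same label.

\subsection{Reduced Green's energy}

Let $\Omega\subset \Sigma$ be an open set containing $P$, each of whose components meets $P$. We write
\[
G_\Omega=\sum_{z\in P}a_zG_\Omega(\cdot,z),\qquad I(\Omega)=\sum_{z\in P}a_zG_\Omega[z].
\]
For a pattern, $G_K$ and $I(K)$ refer to the interior, and $I^i(K)$ is the part of the sum $I(K)$ that comes from $P^i$.

A function $u$ \emph{has poles $d$} if $u-a_z\log|\zeta|^{-1}$ is harmonic near each $z\in P$. The value of this difference at $z$ is denoted $u[z]$. For an open set $O\supset P$, let $O_r$ be $O$ with the discs $\{|\zeta|\le r\}$ about the sources removed, and put
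\[
\EE_O(u)=\lim_{r\to0}\Big(\int_{O_r}|\nabla u|^2\,dA-2\pi\sum_{z\in P}a_z^2\log\frac1r\Big),\qquad \EE=\EE_S.
\]

\begin{lemma}\label{lem:green}
Let $O\supset P$ be smoothly bounded. Let $u$ and $W$ have poles $d$ and be locally Lipschitz on $\overline O\setminus P$. Suppose that $u=0$ on $\partial O$ and that $-\Delta W$ is a finite measure $\mu$ on $O\setminus P$. Then
\begin{equation}\label{eq:green}
\int_O|\nabla(u-W)|^2dA+2\int_Ou\,d\mu=\EE_O(u)+\EE_O(W)-4\pi\sum_{z\in P}a_zu[z].
\end{equation}
In particular $\EE(G_O)=2\pi I(O)$, and
\begin{equation}\label{eq:compare}
\int_O|\nabla(G_O-W)|^2dA+2\int_OG_O\,d\mu=\EE_O(W)-2\pi I(O).
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\int_{O_r}\nabla u\cdot\nabla W\,dA=\int_O u\,d\mu+2\pi\sum_za_z\Big(a_z\log\frac1r+u[z]\Big)+o(1).
\]
Expanding the square yields \eqref{eq:green}. For the other two statements, take first $u=W=G_O$ and then $u=G_O$.
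\end{proof}

A general $\Omega$ can be exhausted by smoothly bounded sets $\Omega_m\Subset\Omega$ that contain $P$ and whose components meet $P$. Then $G_{\Omega_m}\uparrow G_\Omega$ and $I(\Omega_m)\uparrow I(\Omega)$. By \eqref{eq:green},
\begin{equation}\label{eq:cauchy}
\int_S|\nabla(G_{\Omega_l}-G_{\Omega_m})|^2dA=2\pi\big(I(\Omega_l)-I(\Omega_m)\big),\qquad l>m.
\end{equation}
So if $I(\Omega)<\infty$, then $G_\Omega\in H^1_{\rm loc}(S\setminus P)$ and
\begin{equation}\label{eq:energy}
\EE(G_\Omega)=2\pi I(\Omega).
\end{equation}
Since $I$ is monotone in the domain, its suprema over patterns, over admissible configurations and over competitors for $\HH$ coincide. We denote this common value by $M$.

\begin{lemma}\label{lem:estimates}
Let $\rho>0$, and let $K^i$ be a piece of a pattern $K$ such that $S\setminus\inte K^i$ contains a continuum of diameter at least $\rho$. The following hold with constants independent of $K$.
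\begin{enumerate}[label=\textup{(\alph*)}]
\item $G_{K^i}(x,z)\le\log\dist(x,z)^{-1}+C$ for $z\in P^i$.
\item $I^i(K)\le a_z^2\log\dist(z,\partial K^i)+C$ for $z\in P^i$.
\item For each compact $L\subset X$ we have $G_K(x)\le C_L\dist(x,\partial K^i)^{1/2}$ on $L\cap K^i$.
\end{enumerate}
There is a $\rho>0$, depending only on $S$ and the marked points, for which every piece that is not dominant satisfies the hypothesis.
\end{lemma}

\begin{proof}
(a) Let $g(x,y)=\log\dist(x,y)^{-1}+O(1)$ be the Green kernel of the closed surface $S$, and let $\omega$ be the harmonic measure of $K^i$ seen from $z$. Comparing Laplacians gives
\[
G_{K^i}(x,z)=g(x,z)-\int g(x,y)\,d\omega(y)+\kappa,\qquad x\in S,
\]
for a constant $\kappa$. The continuum has points at every distance $s\in[0,\rho]$ from one of its points. It therefore carries a probability measure giving mass at most $2r/\rho$ to each ball of radius $r$. The $g$-potential of this measure is bounded in terms of $\rho$, so integrating the identity against it gives $|\kappa|\le C$. Since $g$ is bounded below, (a) follows.

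(b) By (a), all terms of $I^i(K)$ are bounded above, so we may assume that $s=\dist(z,\partial K^i)$ is small. Let $B$ be a fixed coordinate disc about $z$ with no other marked point in its closure, and let $\beta$ be a boundary curve at distance $s$ from $z$. As $\beta$ is not contractible, it either surrounds $z$ in $B$ or leaves $B$. In both cases the component $B'$ of $B\setminus\beta$ containing $z$ is simply connected. By (a) and the maximum principle, $G_{K^i}(\cdot,z)\le G_{B'}(\cdot,z)+C$ in $B'$. Koebe's one-quarter theorem now bounds the regular part of $G_{K^i}(\cdot,z)$ at $z$ by $\log s+C$.

(c) Choose $r>0$ such that the balls of radius $2r$ centred on $L$ are discs in $X$. No boundary curve is contained in such a ball. So the boundary curve nearest to $x$ must leave the ball of radius $r$ about $x$, on which $G_{K^i}(\cdot,z)\le C$ by (a). The claim is now Beurling's estimate for harmonic measure \cite[Section III.9]{GM}.

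Finally, choose $\rho$ so that every set of diameter less than $\rho$ lies in a disc with at most one marked point. Suppose that a component $F$ of $S\setminus\inte K^i$ has diameter less than $\rho$. Then $F$ has no holes, because the connected set $K^i$ adjoins all its boundary curves. So $F$ is a disc. It contains exactly one marked point, since $\partial F$ is not contractible. If this holds for every $F$, then $K^i$ is dominant.
\end{proof}

\subsection{The interface graph}

\begin{lemma}\label{lem:graph}
Let $\Omega\subset\Sigma$ be an open set containing $P$, each of whose components meets $P$. Suppose that $U=G_\Omega$ is finite and continuous on $X$, and that $(\partial U)^2$ agrees almost everywhere with a holomorphic quadratic differential $\vp$ on $X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The differential $\vp$ has at most simple poles at $Q$. The set $\Gamma=\mathring\Sigma\setminus\Omega$ is a finite graph with regular edges, and its vertices have valence at least two. Near an interior point of an edge in $\Sigma$ we have $U=2|\Re w|$ in a suitable conformal coordinate $w$.
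\item The preimage $\tilde\Gamma\subset Y$ is a forest. Hence a locally injective closed curve in $\Gamma$ lifts to an injective path, and is not contractible in $\mathring X$.
\item Two locally injective closed curves in $\Gamma$ that are homotopic in $\mathring X$ agree up to parametrization.
\end{enumerate}
\end{lemma}

We call the components of $\Omega$ \emph{faces}, and the components of $Y\setminus\tilde\Gamma$ \emph{lifted faces}.

\begin{proof}
(a) The differential has double poles at $P$, so it is not zero. Near $Q$ the function $|\vp|=|\nabla U|^2/4$ is integrable, so the poles there are at most simple. The resulting gradient bound shows that $U$ extends continuously to $Q$.

Let $p\in S\setminus P$, and let $m\ge-1$ be the order of $\vp$ at $p$. In a suitable coordinate $\xi$ centred at $p$ we have $\vp=dw^2$ with $w=\xi^{(m+2)/2}$. The $m+2$ rays $\Re w=0$ cut a small disc into sectors. Each sector is a half-disc in a coordinate $\pm w=x+iy$, $x>0$. In it $U_y=0$ and $|U_x|=2$ almost everywhere, so $U=f(x)$ with $f(0)=U(p)$.

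Suppose that $U(p)=0$. The function $f$ vanishes on no interval. It is affine on each interval where it is positive, since $U$ is harmonic there. Hence $f(x)=2x$. So near $p$ the zero set of $U$ consists of the $m+2$ rays, and $U=2|\Re w|$. The set $\Gamma$ consists of this zero set and the boundary circles, and (a) follows by compactness. We place a vertex on any circle of $\Gamma$ that has none.

(b) A cycle in $\tilde\Gamma$ would bound a compact disc in $Y$, and this disc would contain a lifted face. But each lifted face contains a lifted source, so it is not relatively compact.

(c) The two curves have lifts that are translated in the positive direction by the same deck transformation $\tau\ne1$. If the lifts lie in one tree of $\tilde\Gamma$, then both are the axis of $\tau$, and we are done. Otherwise they project to disjoint essential simple closed curves in $Y/\langle\tau\rangle$, which bound a compact annulus. This annulus would contain the image of a lifted face, which is again impossible.
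\end{proof}

The lemma applies to every stationary solution. Since $\vp$ has isolated zeros, every droplet component of such a solution contains a source. So $\Omega=D$, and all interfaces lie in $\Gamma$.

\section{Stationary solutions}

We first prove that taut solutions are maximizers. We then construct them, analyse the case of equality in the energy gap, and prove the finiteness theorem.

\subsection{Proof of Proposition~\ref{prop:gap}}\label{sec:gap}

Let $\DD$ be a taut stationary solution in $\HH$, with pressure $U$ and graph $\Gamma$. Tautness enters through the next lemma.

\begin{lemma}\label{lem:labels}
The two lifted faces adjacent to an edge of $\tilde\Gamma$ in the interior of $Y$ have different labels.
\end{lemma}

\begin{proof}
Let $\sigma$ be a short arc that crosses the edge at an interior point $x$ and meets $\tilde\Gamma$ only there. The projection of $x$ is a boundary point of a droplet, so some lift $\tilde\gamma$ of an interface curve passes through $x$. By Lemma~\ref{lem:graph}(b), $\tilde\gamma$ crosses $\sigma$ exactly once.

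Let $K_k$ be the patterns that define $\DD$. For large $k$, some boundary line $\ell$ of $K_k$ is uniformly close to $\tilde\gamma$. It is therefore properly homotopic to $\tilde\gamma$ in the complement of the endpoints of $\sigma$. So $\ell$ has odd intersection number with $\sigma$, and separates its endpoints.

Suppose that both faces had the label $\lambda$. Then for large $k$ both endpoints would lie in the interior of $(\tilde K_k)_\lambda$. This set is connected and misses $\ell$, a contradiction.
\end{proof}

Let $\Omega$ be any competitor for $\HH$. For $x\in\Omega\setminus P$ choose a lift $\tilde x$, and let $\lambda$ be the label of the lifted component of $\Omega$ that contains it. Define
\begin{equation}\label{eq:W}
W(x)=\begin{cases}U(x)&\text{if $\tilde x$ lies in a lifted face of $\DD$ with label $\lambda$,}\\ -U(x)&\text{otherwise.}\end{cases}
\end{equation}
This does not depend on the lift. The sign is locally constant off $\Gamma$ and $U=0$ on $\Gamma\cap\Sigma$, so $W$ is locally Lipschitz on $\Omega\setminus P$. Near the sources $W=U$, so $W$ has poles $d$.

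By Lemma~\ref{lem:labels}, the sign is positive on at most one side of an edge. Near an interior point of an edge, $W$ is therefore either $\pm2\Re w$ or $-2|\Re w|$. Since $\nabla W$ is locally bounded, $\Delta W$ has no contribution from the vertices. Thus $\mu=-\Delta W$ is a non-negative measure on $\Omega\setminus P$.

Apply \eqref{eq:compare} to an exhaustion $\Omega_m$ of $\Omega$. Using $|\nabla W|=|\nabla U|$ and \eqref{eq:energy}, we obtain
\begin{align*}
2\pi\big(I(\DD)-I(\Omega_m)\big)={}&\int_{\Omega_m}|\nabla(G_{\Omega_m}-W)|^2dA\\
&+\int_{\Sigma\setminus\Omega_m}|\nabla U|^2dA+2\int_{\Omega_m} G_{\Omega_m}\,d\mu.
\end{align*}
All terms on the right are non-negative. Hence $I(\Omega)\le I(\DD)<\infty$, so that $I(\DD)=M$. Fatou's lemma gives
\begin{equation}\label{eq:gap}
2\pi\big(I(\DD)-I(\Omega)\big)\ge\int_\Omega|\nabla(G_\Omega-W)|^2dA+\int_{\Sigma\setminus\Omega}|\nabla U|^2dA.
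\end{equation}
We have $\nabla W=\pm\nabla U$, and $\nabla G_\Omega=0$ almost everywhere off $\Omega$. So \eqref{eq:gap} implies the inequality of the proposition.

For optimality, take unit sources at $0$ and $\infty$ in $\hat\CC$, with $U=\big|\log|x|\big|$ and $V=\max(U-\eps,0)$. Both sides of the inequality equal $2\eps$.\qed

\subsection{Extremal problem and existence: Proof of Theorem~\ref{thm:main}(i) and (ii)}\label{sec:exist}

\begin{lemma}\label{lem:realize}
Let $\Omega$ be a competitor with $I(\Omega)=M<\infty$, and suppose that $U=G_\Omega$ is continuous on $X$. Then $\HH$ contains exactly one taut stationary solution whose droplets have union $\Omega$.
\end{lemma}

\begin{proof}
\emph{The differential.} Let $h$ be a smooth complex-valued function with compact support in a coordinate disc in $X$. Let $f_t(x)=x+th(x)$, extended by the identity. For small real $t$ this is a diffeomorphism isotopic to the identity, so $I(f_t(\Omega_m))\le M$ for an exhaustion $\Omega_m$ of $\Omega$.

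Apply \eqref{eq:green} with $O=f_t(\Omega_m)$, $W=G_O$ and $u=G_{\Omega_m}\circ f_t^{-1}$. This gives
\[
0\le\EE(G_{\Omega_m}\circ f_t^{-1})+2\pi M-4\pi I(\Omega_m).
\]
Letting $m\to\infty$ and using \eqref{eq:cauchy}, we get $\EE(U\circ f_t^{-1})\ge2\pi M=\EE(U)$. A change of variables then shows that
\[
0=\frac{d}{dt}\Big|_{t=0}\EE(U\circ f_t^{-1})=-8\Re\int(\partial U)^2\,\bar\partial h\,dA.
\]
By Weyl's lemma, $(\partial U)^2$ agrees almost everywhere with a holomorphic differential on $X$. Lemma~\ref{lem:graph} provides the graph $\Gamma$.

\emph{The interfaces.} This step follows \cite[Lemma 3.4]{VN}. Let $N\subset\mathring X$ be a regular neighbourhood of $\Gamma$, made of a disc at each vertex and a band along each edge. Bands along the boundary circles are one-sided. The closure of $\mathring\Sigma\setminus N$ is compact in $\Omega$, so it lies in the interior of a pattern $K\in\HH$. Thus $\partial K\subset\inte N$.

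Choose one cross-cut in each band. Move $K$ by an isotopy supported in $\Sigma\cap\inte N$ so that $\partial K$ is transverse to the cross-cuts and meets them as few times as possible. The cross-cuts divide $N$ into discs. No boundary curve lies in one of these discs, since it is not contractible. No arc of $\partial K$ in one of them returns to the same side of the cross-cut at which it started, since an innermost such arc could be pushed across. Therefore each boundary curve follows a closed edge path in $\Gamma$ that does not backtrack.

Straighten the curves in the bands and shrink $N$ towards $\Gamma$. We obtain patterns $K_k\in\HH$ whose boundary curves converge to these edge paths, and which eventually contain each compact subset of $\Omega$. They define an admissible configuration with locally injective interfaces and $D\supset\Omega$.

The function $G_D-U$ is non-negative and harmonic in $\Omega$. Its values at the sources, weighted by the $a_z$, sum to $I(D)-M\le0$. So it vanishes on $\Omega$. Since $G_D>0$ on $D$, while $U$ tends to zero at $\Gamma\cap\Sigma$, it follows that $D=\Omega$. The configuration is therefore a taut stationary solution.

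\emph{Uniqueness.} The set $\Omega$ determines the droplets, because each face contains a source. The class determines the homotopy classes of the interface curves. By Lemma~\ref{lem:graph}(c), these determine the curves.
\end{proof}

We now prove (i) and (ii).

\subsubsection*{Equipotential classes}
Suppose that $K(R,t)\in\HH$. Let $\eps$ and the radii of the removed discs tend to zero. The limit is an admissible configuration whose droplets are the components of $\Sigma\setminus\{R=t\}$. Its interfaces are level curves and boundary circles, and its pressure is $|R-t|$. It is a taut stationary solution with $\vp=(\partial R)^2$.

\subsubsection*{Classes with a dominant piece}
Suppose that $K^1$ is dominant. Every other piece lies in a disc with one marked point, so it is a disc with a single source. The components of $S\setminus K^1$ can be shrunk towards their marked points by an isotopy. Put $a=|d^1|$ and $b=\sum_{j\ge2}|d^j|$.

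If $n=1$, then $\Sigma$ itself is a competitor. It has no Green's function, so $M=\infty$.

If $n\ge2$, let $\theta=a/b$. The divisor $d^1-\theta\sum_{j\ge2}d^j$ has total weight zero, so there is a harmonic function $R$ on $S\setminus P$ with these poles. For large $t$ the set $\{R<-t\}$ consists of small discs about the sources outside $P^1$. Hence $\Omega_t=\Sigma\setminus\{R=-t\}$ is a competitor. The function $G_{\Omega_t}$ equals $-(R+t)/\theta$ on the small discs and $R+t$ elsewhere. Therefore
\[
I(\Omega_t)=\frac{a^2-b^2}{a}\,t+\text{const}.
\]
So $M=\infty$ if $a>b$. Together with the case $n=1$ and Proposition~\ref{prop:gap}, this proves (i). If $a=b$, then $R$ is a potential and $\HH$ is equipotential.

Suppose that $a<b$. For $K\in\HH$, apply \eqref{eq:compare} on $\inte K$ with the divisor $d^1+\theta\sum_{j\ge2}d^j$ in place of $d$. Take $W=R$ on $K^1$ and $W=-R$ on the other pieces. Then $\mu=0$, and $\EE_{\inte K}(W)$ is at most the renormalized Dirichlet integral of $R$ over $S$. We get $I^1(K)+\theta^2\sum_{j\ge2}I^j(K)\le C$, that is,
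\begin{equation}\label{eq:nehari}
I(K)\le C+(1-\theta^2)\sum_{j\ge2}I^j(K),\qquad 0<\theta<1.
\end{equation}

\subsubsection*{Compactness}
Let $\HH$ be neither overloaded nor equipotential, and choose $K_k\in\HH$ with $I(K_k)\to M$. We claim that all pieces $K_k^i$ satisfy the hypothesis of Lemma~\ref{lem:estimates} with a common $\rho$.

This is clear if no piece is dominant. Otherwise we may assume that $K^1$ is dominant, and then $a<b$. No other piece is dominant, since that would force $n=2$ and make $\HH$ overloaded. So $I^j(K_k)$ is bounded above for $j\ge2$. By \eqref{eq:nehari} it is also bounded below. Lemma~\ref{lem:estimates}(b) shows that $K^2_k$ contains a fixed disc. This disc lies outside $K_k^1$, which proves the claim.

It follows that every $I^i(K_k)$ is bounded above. Hence $M<\infty$, and every $I^i(K_k)$ is bounded below. By Lemma~\ref{lem:estimates}(b), all the $K_k$ contain a fixed neighbourhood of $P$.

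Pass to a subsequence along which $S\setminus\inte K_k$ converges in the Hausdorff metric to a compact set $F$. Then $Q\subset F$ and $F\cap P=\emptyset$. Let $\Omega$ be the union of the components of $S\setminus F$ that meet $P$. Each compact subset of $\Omega$ lies in $\inte K_k$ for large $k$, so $\Omega$ is a competitor.

By Lemma~\ref{lem:estimates}(a), a further subsequence of $G_{K_k}$ converges locally uniformly on $\Omega\setminus P$ to a harmonic function $u\ge0$. It has poles $d$, is bounded away from $P$, and satisfies $\sum_za_zu[z]=M$. By Lemma~\ref{lem:estimates}(c), $u$ tends to zero at every point of $\partial\Omega\setminus Q$.

Minimality of Green's functions gives $G_\Omega\le u$. The difference is bounded and harmonic, and tends to zero on $\partial\Omega$ outside the finite set $Q$. So it vanishes by the extended maximum principle. Thus $G_\Omega$ is continuous on $X$ and $I(\Omega)=M$. Lemma~\ref{lem:realize} now gives a taut stationary solution.

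\medskip
We have proved existence in every class that is not overloaded. Taut solutions are maximizers by Proposition~\ref{prop:gap}. Conversely, given a maximizer, apply Lemma~\ref{lem:realize} to the union $\Omega$ of its droplet components that meet $P$. Then $\Omega$ is the union of the droplets of a taut solution. It is dense, so the maximizer has no other components. This completes the proof of (ii).\qed

\subsection{Uniqueness: Proof of Theorem~\ref{thm:main}(iii) and (iv)}\label{sec:unique}

\begin{lemma}\label{lem:two}
Let $\DD\ne\DD'$ be taut stationary solutions in $\HH$, with pressures $U$ and $V$. Then there are a potential $R$ and a constant $c>0$ such that
\[
V=|R|,\qquad U=|R-c|.
\]
Moreover, every $t\in(0,c)$ is regular and satisfies $K(R,t)\in\HH$.
\end{lemma}

\begin{proof}
\emph{The potential.} Let $\Omega$ be the union of the droplets of $\DD'$, and define $W$ by \eqref{eq:W}. Both solutions have energy $M$. So \eqref{eq:gap} shows that $V-W$ is constant on each of the finitely many components of $\Omega$.

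Put $\delta=|V-W|$ on $\Omega\setminus P$ and $\delta=U$ on $X\setminus\Omega$. Since $|\delta-U|\le V$, the function $\delta$ is continuous on $X$. It takes finitely many values on a dense subset of the connected set $X$, so it is a constant $c$. If $c=0$, then $U=V$, and $\DD=\DD'$ by Lemma~\ref{lem:realize}. Hence $c>0$.

Write $V-W=\eta c$, where $\eta=\pm1$ is locally constant on $\Omega$. Put $R=\eta V$ on $\Omega$ and $R=0$ on $X\setminus\Omega$. Then $R$ is continuous on $X$ and $|R|=V$. On $\Omega$ we have $R-c=\eta W$, so $|R-c|=U$ on all of $X$ by continuity.

The first identity shows that $R$ is harmonic where $R\ne0$, and the second that it is harmonic where $R\ne c$. So $R$ is harmonic on $X$. It is bounded near $Q$, and is therefore a potential.

On $\{0<R<c\}$ we have $\eta=1$ and $W=R-c<0$. By \eqref{eq:W} this means:
\begin{equation}\label{eq:disagree}
\text{over $\{0<R<c\}$, the lifted faces of $\DD$ and $\DD'$ have different labels.}
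\end{equation}

\emph{The class.} Let $t\in(0,c)$ be regular, and let $F$ be a component of $K(R,t)$. By the maximum principle, $F$ contains a source. If $R>t$ on $F$, then $F$ lies in a face of $\DD'$. If $R<t$ on $F$, it lies in a face of $\DD$. In both cases $F\subset\inte K^i$ for some $K\in\HH$ and some $i$. We claim that each boundary curve $\beta$ of $F$ is homotopic in $X$, up to orientation, to a boundary curve of $K^i$.

Suppose first that $\beta$ bounds one of the small discs about a puncture. This disc contains a boundary curve of $K^i$. That curve is not contractible, so it is homotopic to $\beta$.

Otherwise $\beta$ is a level curve of $R$ in $\{0<R<c\}$. It is not contractible, by the maximum principle. Let $\tilde\beta$ be a lift, and let $\tau$ generate its stabilizer. The line $\tilde\beta$ lies in a lifted face of $\DD$ and in a lifted face of $\DD'$. The labels of these faces are fixed by $\tau$, and they are distinct by \eqref{eq:disagree}.

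The lift of $F\setminus P$ that contains $\tilde\beta$ contains a lifted source and lies in one of these two faces. Let $\lambda$ be the label of that face and $\lambda'$ the other label. Then $\tilde K_\lambda$ lies over $K^i$. Exactly one boundary line of $\tilde K_\lambda$ separates its interior from $\tilde K_{\lambda'}$, and $\tau$ must preserve this line. So $\beta$ is homotopic to a non-zero power of a boundary curve of $K^i$. By (C1) the power is $\pm1$, which proves the claim.

By (C2), $\beta$ and a boundary curve of $K^i$ bound an annulus $A_\beta\subset X$. It meets $F$ only in $\beta$, because $F$ is connected and contains a source. All curves of $\partial K^i$ in $A_\beta$ are parallel to $\beta$. Choosing the nearest one, we may assume that $A_\beta\subset K^i$. The union of $F$ and the annuli $A_\beta$ is open and closed in $K^i$, so it equals $K^i$. Thus $F$ is isotopic to $K^i$ and $F\cap P=P^i$. Every source lies in some $F$, so $K(R,t)\in\HH$.

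\emph{Regularity.} For regular $t$, let $\chi(t)$ be the Euler characteristic of the part of $K(R,t)$ where $R>t$. For $t\in(0,c)$ this is the sum of the Euler characteristics of those pieces of $\HH$ at whose sources $R=+\infty$. So $\chi$ is constant on the regular numbers in $(0,c)$.

On the other hand, $\chi(t)$ drops strictly when $t$ decreases past a number that is not regular. Indeed, every critical point of a harmonic function is a saddle, possibly a multiple one, and every puncture adds a hole. Hence all numbers in $(0,c)$ are regular.
\end{proof}

Part (iii) follows at once from (ii) and Lemma~\ref{lem:two}.

For (iv), suppose that $K(R,t)\in\HH$. The isotopy class of $K(R,s)$ is constant for $s\in J$. Let $s\in\overline J$. Every compact subset of $\Omega_s=\Sigma\setminus\{R=s\}$ lies in the interior of some $K(R,s')$ with $s'\in J$. So $\Omega_s$ is a competitor, and $G_{\Omega_s}=|R-s|$. By \eqref{eq:energy}, $I(\Omega_s)$ does not depend on $s$. It equals $M$, since $|R-t|$ is the pressure of a taut solution. Lemma~\ref{lem:realize} gives exactly one taut solution with pressure $|R-s|$.

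Conversely, let $V\ne|R-t|$ be the pressure of a taut solution in $\HH$. Lemma~\ref{lem:two} gives a potential $R'$ with $V=|R'|$ and $|R'-c|=|R-t|$. By unique continuation, $R'-c=\pm(R-t)$. So $V=|R-s|$ with $s=t\mp c$. All numbers strictly between $s$ and $t$ are regular for $R$, and hence $s\in\overline J$.\qed

\subsection{Finiteness: Proof of Theorem~\ref{thm:finite}}

Consider a stationary solution with graph $\Gamma$, and split $d$ according to its faces. Removing a thin open regular neighbourhood of $\Gamma$ leaves one compact connected surface in each face. Since $\Gamma$ has no vertex of valence one, the boundary curves of these surfaces follow edge paths that do not backtrack. By Lemma~\ref{lem:graph}(b) they are not contractible. So the surfaces form a pattern, which we call the \emph{face pattern}. Shrinking the neighbourhood gives a taut stationary solution in the class of this pattern, and its droplets are the faces. This proves the first assertion.

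By Theorem~\ref{thm:main}(iii) and (iv), it remains to show that face patterns fall into finitely many classes. A piece has at most two boundary curves in each homotopy class, by (C2) and because it contains a source. In view of (C3), it is therefore enough to show that the boundary curves of face patterns lie in finitely many homotopy classes.

We first bound the differentials. The function $U$ is subharmonic on $S\setminus P$. So $\Delta U=\nu-2\pi\sum_za_z\delta_z$ on $S$, where $\nu\ge0$ has mass $2\pi|d|$. Representing $U$ by the Green kernel of $S$ gives
\[
2\int_S|\vp|^{1/2}dA=\int_S|\nabla U|\,dA\le C,
\]
with norms taken in the fixed metric and $C$ independent of the solution. The differentials with at most double poles on $P$ and simple poles on $Q$ form a finite-dimensional space. On this space $\int|\vp|^{1/2}dA$ is continuous, homogeneous of degree $1/2$, and positive away from zero. Hence our differentials form a bounded set. Their leading coefficients at $P$ are fixed, so zero is not a limit point.

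Suppose now that there are pairwise non-homotopic boundary curves $\beta_k$, coming from solutions with pressures $U_k$ and differentials $\vp_k$. We may assume that no $\beta_k$ bounds a disc with a single marked point, and that $\vp_k\to\vp\ne0$. By the local description in Lemma~\ref{lem:graph}, we may take $\beta_k$ to be a component of $\{U_k=\eps_k\}$ with $\eps_k$ small. The flux of $\nabla U_k$ through this level set is $2\pi|d|$. So
\[
\int_{\beta_k}|\vp_k|^{1/2}\le\pi|d|.
\]

About each marked point and each zero of $\vp$, choose concentric discs $B\Subset B'$, such that the larger discs have disjoint closures. Outside the discs $B$ we have $|\vp_k|\ge1/C$ for large $k$. So the part of $\beta_k$ outside these discs has bounded length in the fixed metric.

The curve $\beta_k$ is not contained in any $B'$. Each component of $\beta_k\cap B'$ that meets $B$ therefore crosses $B'\setminus B$, and the number of such components is bounded. Each is a simple cross-cut of a disc with at most one marked point. It is thus homotopic in $X$, with fixed endpoints, to an arc of $\partial B'$. After these replacements, $\beta_k$ becomes a curve of bounded length in the compact surface $S\setminus\bigcup B\subset X$. Such curves lie in finitely many homotopy classes, a contradiction.\qed

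\section{Special cases and examples}

\subsection{Discs: Proof of Theorem~\ref{thm:discs}}\label{sec:discs}

If $\Sigma=\hat\CC$ and $n=1$, the interface is contractible in $X$. By Lemma~\ref{lem:graph}(b) there is no taut solution. In all other cases the discs form a pattern. By (C3), its class is the homotopy class in the sense of \cite{VN}. It remains to identify the exceptional classes of Theorem~\ref{thm:main}.

A disc $K^1$ is dominant exactly when $S$ is a sphere and just one marked point lies outside $K^1$. If this point is a puncture, then $\Sigma=\CC$ and $n=1$, and the class is overloaded. If it is a source, then $\Sigma=\hat\CC$, $n=2$ and $d^2$ is a single point. The class is then overloaded by $K^1$ exactly when $|d^1|>|d^2|$. This gives (a).

Suppose that all components of $K(R,t)$ are discs. A component of $\{|R-t|<\eps\}$ is an annulus without marked points, and it has one of these discs on each side. These three sets make up $S$. So $\Sigma=\hat\CC$, $n=2$, and $\{R=t\}$ is a Jordan curve. Up to sign, $R$ has poles $d^1-d^2$. Thus $|d^1|=|d^2|$, and $R$ is the function in (b) up to sign and an additive constant. Conversely, a level set as in (b) contains no critical point, because it is a Jordan curve. So it makes the class equipotential.\qed

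\begin{rem}
If all droplets of a stationary configuration of discs are connected, then its face pattern belongs to its own class. By the proof of Theorem~\ref{thm:finite}, this happens in only finitely many classes. In all the other classes, every stationary solution has a droplet that is pinched into several components.
\end{rem}

\subsection{An example with two droplets in $\hat\CC$}

Let $d^1$ have weight $a$ at each of the points $\pm1$, and let $d^2$ have weight $b$ at $\infty$. There is one class of discs. It is not covered by \cite[Theorem 1.7]{VN}, and it displays all three kinds of behaviour.

If $b<2a$, the class is overloaded and there is no taut solution.

If $b=2a$, the class is equipotential. The taut solutions are bounded by the curves $|x^2-1|=r$ with $r\ge1$. These are Cassini ovals and, for $r=1$, the lemniscate of Bernoulli.

If $b>2a$, the taut solution is unique. The only differential with the required double poles is
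\[
\vp=\frac{b^2x^2-b^2+4a^2}{4(x^2-1)^2}\,dx^2,
\]
so this is the Strebel differential. Its critical graph consists of two loops about $\pm1$, joined by the segment between the zeros $\pm\sqrt{1-4a^2/b^2}$. The droplet $D^1$ is the union of the interiors of the loops, and both interfaces traverse the segment once in each direction.

\subsection{A stationary solution that is not taut}\label{sec:nontaut}

Place unit sources at the four roots of $x^4=-1$ in $\hat\CC$. Let $d^1$ consist of the two in the upper half-plane, and let $d^2$ and $d^3$ be the other two. Take the lower quadrants as $D^2$ and $D^3$. Let $\gamma^1$ run along the extended real axis, with an excursion from $0$ up the imaginary axis to $\infty$ and back. This curve is a limit of boundaries of discs with a thin fjord, and $D^1$ is the union of the two upper quadrants.

The pressure is
\[
U(x)=\left|\log\left|\frac{x^2+i}{x^2-i}\right|\right|,
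\]
so the configuration is stationary. The tip of its slit is not free, because it rests on the other interfaces at $\infty$. Erasing the excursion preserves the class, turns $D^1$ into the upper half-plane, and strictly increases the energy. The droplets therefore differ from those of the unique taut solution in the class. So tautness cannot be dropped from Theorem~\ref{thm:discs} or from Proposition~\ref{prop:gap}.

\begin{thebibliography}{99}

\bibitem{BSY} L.~Baratchart, H.~Stahl and M.~Yattselev, \emph{Weighted extremal domains and best rational approximation}, Adv. Math. \textbf{229} (2012), 357--407.

\bibitem{B} M.~Bertola, \emph{The generalized Chebotarev problem in higher genus}, arXiv:2508.04661.

\bibitem{CTV} M.~Conti, S.~Terracini and G.~Verzini, \emph{A variational problem for the spatial segregation of reaction-diffusion systems}, Indiana Univ. Math. J. \textbf{54} (2005), 779--815.

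\bibitem{EK} E.~G.~Emel'yanov and G.~V.~Kuz'mina, \emph{Theorems on the extremal decomposition in the family of systems of domains of various types}, Zap. Nauchn. Sem. POMI \textbf{237} (1997), 74--104.

\bibitem{E} D.~B.~A.~Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta Math. \textbf{115} (1966), 83--107.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{GM} J.~B.~Garnett and D.~E.~Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem{GW} S.~Gupta and M.~Wolf, \emph{Meromorphic quadratic differentials with complex residues and spiralling foliations}, arXiv:1607.06931.

\bibitem{J} J.~A.~Jenkins, \emph{On the existence of certain general extremal metrics}, Ann. of Math. (2) \textbf{66} (1957), 440--453.

\bibitem{LLW} M.~Liu, T.~Lupu and H.~Wu, \emph{Gaussian free field with logarithmic singularities and reduced Green's energy}, arXiv:2610.07272.

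\bibitem{N} Z.~Nehari, \emph{Some inequalities in the theory of functions}, Trans. Amer. Math. Soc. \textbf{75} (1953), 256--286.

\bibitem{Sta} H.~Stahl, \emph{Extremal domains associated with an analytic function I, II}, Complex Variables Theory Appl. \textbf{4} (1985), 311--338.

\bibitem{St} K.~Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\bibitem{VN} F.~Viklund and D.~Witt Nystr\"om, \emph{Competitive Hele-Shaw flow and quadratic differentials}, arXiv:2409.12750.

\bibitem{W} M.~Wolf, \emph{On the existence of Jenkins--Strebel differentials using harmonic maps from surfaces to graphs}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{20} (1995), 269--278.

\end{thebibliography}

\end{document}
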